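\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=false]{hyperref}

\newcommand{\MF}{\mathrm{MF}}
\newcommand{\MFgr}{\mathrm{MF}^{\mathrm{gr}}}
\newcommand{\Fuk}{\mathrm{Fuk}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\QCoh}{\mathrm{QCoh}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}

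\title{Mirror Symmetry for Non-Projective Toric Calabi-Yau Orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove homological mirror symmetry, in every dimension, for toric Calabi-Yau orbifolds defined by a large class of triangulations which need not be regular. This extends the hypersurface results of \cite{BF,GS,MSZ}. The class contains all recursively regular triangulations, all triangulations of Lawrence configurations, and every sufficiently large dilation of an arbitrary triangulation. The B-model is a $\ZZ$-graded category of matrix factorizations, and the A-model is the wrapped Fukaya category of a hypersurface in $(\CC^*)^n$.
\end{abstract}

\maketitle

\section{Introduction}

An $n$-dimensional lattice polytope $P\subset\RR^n$ gives rise to two geometries. The first is the hypersurface $H_P\subset(\CC^*)^n$ cut out by a general Laurent polynomial with Newton polytope $P$. The second depends on a lattice triangulation $T$ of $P$. It is a toric Calabi-Yau orbifold $\cX_T$ of dimension $n+1$, with a function $W$ vanishing on the toric boundary. Homological mirror symmetry (HMS) predicts that
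$$\MF(\cX_T,W)\cong\Fuk(H_P),$$
with matrix factorizations on the left and the wrapped Fukaya category on the right (see \cite{AAK}). The right side does not involve $T$. The prediction is therefore closely tied to the conjecture of Bondal-Orlov and Kawamata that all crepant resolutions of a singularity are derived equivalent (see the survey \cite{VdB}).

For $n=2$ and unimodular $T$, HMS was studied and proved by Lee \cite{Lee} and Pascaleff-Sibilla \cite{PS}. Bai-Fang \cite{BF} proved it for all triangulations of a polygon, as a $\ZZ/2$-graded equivalence with the topological Fukaya category. In higher dimension, Gammage-Shende \cite{GS}, together with Zhou \cite{Zho}, settle the case of regular star triangulations. Morimura-Sibilla-Zhou \cite{MSZ} remove the star condition, and also treat complete intersections. These higher-dimensional results assume that $T$ is \emph{regular}, meaning that the coarse space of $\cX_T$ is projective over its affinization. The assumption is used to produce a tropical degeneration of $H_P$ of combinatorial type $T$.

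Kawamata \cite{Kaw05,Kaw16} showed that a bistellar flip of $T$ does not change the derived category. So known methods also reach the triangulations joined to a regular one by flips, and we claim no novelty for these. For $n=2$ there are no others. In general there are, as Santos \cite{San} discovered. In this paper we introduce a way of comparing crepant resolutions which does not need a chain of flips between them, and we apply it to HMS.

\subsection{Main result}

Fix a lattice point $v\in P$. It determines a $\ZZ$-graded lift $\MFgr(\cX_T,W)$ of the matrix factorization category. We take $H_P$ with the Liouville structure and grading of \cite{GS} (see Section \ref{sec:mirror}). In Definition \ref{def:tame} we introduce a purely combinatorial class of triangulations, which we call \emph{tame}.

\begin{thm}\label{main}
Let $P\subset \RR^n$ be an $n$-dimensional lattice polytope, $n\geq1$.
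\begin{enumerate}
\item For every tame triangulation $T$ of $P$ there are equivalences
$$\MFgr(\cX_T,W)\cong\Fuk(H_P),\qquad \MF(\cX_T,W)\cong\Fuk(H_P)_{\ZZ/2}$$
of $\ZZ$-graded and of $\ZZ/2$-graded dg categories, respectively.
\item The following lattice triangulations are tame:
\begin{enumerate}
\item every triangulation joined by flips to a recursively regular one;
\item every triangulation of a quasi-symmetric configuration, for instance of a Lawrence configuration;
\item the dilation $kT$ of an \emph{arbitrary} lattice triangulation $T$ of $P$, for all integers $k\geq k_0$, where $k_0$ depends only on $P$.
\end{enumerate}
\end{enumerate}
\end{thm}

Case (a) contains all regular triangulations, and all triangulations with $n\le2$. Cases (a) and (b) each contain triangulations which no chain of flips joins to a regular one. One of them defines a smooth toric Calabi-Yau $6$-fold (Examples \ref{ex:santos} and \ref{ex:liu}). Since $\cX_{kT}=[\cX_T/\mu_k^n]$, case (c) says that, with no hypothesis on $T$,
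$$\MFgr([\cX_T/\mu_k^n],W)\cong\Fuk(H_{kP})\qquad\text{for all }k\geq k_0.$$
The ideal statement would allow $k=1$ for every $T$. We have not been able to prove or disprove it; see Remark \ref{rem:open}.

The proof also gives a crepant transformation theorem for the derived categories themselves.

\begin{cor}\label{crepant}
If $T$ and $T'$ are tame triangulations of $P$, then $\Coh(\cX_T)\cong\Coh(\cX_{T'})$, linearly over the common affinization. For arbitrary $T,T'$ and $k\geq k_0$, the same holds for $[\cX_T/\mu_k^n]$ and $[\cX_{T'}/\mu_k^n]$.
\end{cor}

\subsection{Proof strategy}

The only symplectic input is the theorem of Gammage-Shende, which handles one triangulation of each polytope. The rest is a comparison of B-models. Its main step is Theorem \ref{locality}: two triangulations give equivalent categories if they refine a common decomposition into convex cells and are tame on each cell. In particular, it is enough for two resolutions to be projective \emph{locally} over a common partial resolution.

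On each cell there is an equivalence, obtained for example from flips. It depends on choices, and the equivalences on neighboring cells need not agree. We show that the disagreement can always be corrected, because every autoequivalence over the boundary of a cell extends over the cell. To extend from one face, we pass to a pulling triangulation, in which that face enters only through joins with simplices. To extend from the whole boundary, we correct one facet at a time. This last step imitates Moore's proof that a simplicial group is a Kan complex \cite[Theorem 17.1]{May}.

\subsection{Overview}
Section 2 fixes notation, states the results we quote, and defines tame triangulations. Section 3 treats quasi-symmetric configurations. Section 4 contains the gluing argument and the proof of Theorem \ref{main}.

\section{Preliminaries}

We work over $\CC$.

\subsection{Categorical language}
We write $\QCoh(X)$ for the cocomplete dg category of quasicoherent complexes, $\Coh(X)$ for bounded coherent complexes, and $\Perf(X)$ for perfect complexes. Functors and fiber products are derived. Small categories, including quotients and $\ZZ/2$-foldings, are taken pretriangulated and idempotent complete.

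The quotient of a quasi-affine scheme of finite type by a diagonalizable group is a perfect stack. In particular its perfect complexes are the compact objects of $\QCoh$. For maps of perfect stacks $X\to S\leftarrow X'$ we have, by \cite[Theorem 1.2]{BFN},
\begin{equation}\label{bfn}
\QCoh(X)\otimes_{\QCoh(S)}\QCoh(X')\cong\QCoh(X\times_SX')\cong\mathrm{Fun}_{\QCoh(S)}(\QCoh(X),\QCoh(X')).
\end{equation}
We call the functors on the right \emph{$S$-linear}. We also use that $\QCoh$ satisfies Zariski descent, and that restriction to an open substack is a localization.

\subsection{Toric Calabi-Yau orbifolds}\label{sec:toric}
Let $N=\ZZ^n\oplus\ZZ$, let $M$ be its dual, and let $\mathbb T=N\otimes\Gm$. Put $A=P\cap\ZZ^n$, and $b_a=(a,1)\in N$ for $a\in A$. For a lattice polytope $F\subset P$ of any dimension, let $Y_F$ be the affine toric variety of the cone over $F\times\{1\}$ in $N_\RR$. Set
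$$\cS_F=[Y_F/\mathbb T],\qquad \cS=\cS_P.$$

A \emph{complex} is a nonempty set $K$ of subsets of $A$ which is closed under taking subsets. Define
$$U_K=\{z\in\mathbb A^A:\{a:z_a=0\}\in K\},\qquad \fX_K=[U_K/\Gm^A],\qquad D(K)=\QCoh(\fX_K).$$
Subcomplexes of $K$ give open substacks of $\fX_K$, compatibly with unions and intersections. If $a$ is not a vertex of $K$, then the coordinate $z_a$ can be dropped without changing $\fX_K$.

The formula $\chi^m\mapsto\prod_az_a^{\langle m,b_a\rangle}$ defines a map $\pi_K:\fX_K\to\cS$. Thus $D(K)$ is a module over $\QCoh(\cS)$. The following properties are immediate from the formula.
\begin{enumerate}
\item[(S1)] If the vertices of $K$ lie in $F$, then $\pi_K$ factors through $\cS_F$. For a face $E$ of $F$, the preimage of the open substack $\cS_E\subset\cS_F$ is $\fX_{K|E}$, where $K|E$ consists of the members of $K$ contained in $E$. The preimage of the open point $[\mathbb T/\mathbb T]$ is the open point $\fX_{\{\emptyset\}}$.
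\item[(S2)] Suppose $K$ and $L$ have no common vertex, and let $K*L=\{\sigma\cup\tau:\sigma\in K,\tau\in L\}$ be their join. Then $\fX_{K*L}=\fX_K\times\fX_L$ and $\pi_{K*L}=\mu\circ(\pi_K\times\pi_L)$. Here $\mu:\cS\times\cS\to\cS$ comes from the multiplication of the toric monoid $Y_P$.
\end{enumerate}

A lattice triangulation $T$ of $P$ need not use every point of $A$. We regard it as a complex. Its toric Calabi-Yau orbifold, in the sense of \cite{BCS}, is
$$\cX_T=\fX_T\times_\cS Y_P=[U_T/G],\qquad G=\ker(\Gm^A\to\mathbb T).$$
The superpotential $W=\prod_az_a$ is pulled back from the height character on $Y_P$. Dilating $T$ by $k$ amounts to replacing $N$ by $\frac1k\ZZ^n\oplus\ZZ$. Hence $\cX_{kT}=[\cX_T/\mu_k^n]$.

\subsection{Category of matrix factorizations}
Let $\Gm$ act on $\cX_T$ by scaling $z_v$, that is, through the cocharacter $b_v$. Then $W$ has weight one. We denote by $\MFgr(\cX_T,W)$ the category of $\Gm$-equivariant matrix factorizations. It is $\ZZ$-graded, and the twist by the weight one character is the shift $[2]$. Put $\cX_0=W^{-1}(0)$. Orlov's theorem \cite{Orl} and its equivariant form \cite{Hir} give
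\begin{equation}\label{orlov}
\MF(\cX_T,W)\cong\frac{\Coh(\cX_0)}{\Perf(\cX_0)},\qquad
\MFgr(\cX_T,W)\cong\frac{\Coh([\cX_0/\Gm])}{\Perf([\cX_0/\Gm])}.
\end{equation}

\begin{lemma}\label{transfer}
Let $T,T'$ be lattice triangulations of $P$.
\begin{enumerate}
\item An $\cS$-linear equivalence $D(T)\cong D(T')$ induces an equivalence $\Coh(\cX_T)\cong\Coh(\cX_{T'})$ which is linear over $Y_P$, and an equivalence $\MFgr(\cX_T,W)\cong\MFgr(\cX_{T'},W)$.
\item $\MF(\cX_T,W)$ is the $\ZZ/2$-folding of $\MFgr(\cX_T,W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For the first claim, base change along $Y_P\to\cS$ using \eqref{bfn}, and take compact objects.

For the second, let $Y_0\subset Y_P$ be the zero scheme of $W$. Since $W$ is a nonzerodivisor on both $Y_P$ and $\cX_T$, we have $\cX_T\times_{Y_P}Y_0=\cX_0$. Base change to $[Y_P/\Gm]$ and to $[Y_0/\Gm]$ identifies $\QCoh([\cX_T/\Gm])$ and $\QCoh([\cX_0/\Gm])$ with their counterparts for $T'$. These equivalences commute with pullback along the inclusion $i$ of the zero fiber, hence with its right adjoint $i_*$. A complex $\mathcal F$ on $[\cX_0/\Gm]$ is perfect if and only if it is compact. As $\cX_T$ is smooth, $\mathcal F$ is bounded coherent if and only if $i_*\mathcal F$ is compact. So both subcategories are preserved, and \eqref{orlov} applies.

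(2) The non-equivariant morphism complex between two equivariant factorizations is the direct sum of its weight spaces. Since the twist is $[2]$, the folding of $\MFgr$ embeds fully faithfully in $\MF$. It remains to see that equivariant objects split-generate. The stack $\cX_0$ is the reduced union of the divisors $\{z_a=0\}$, so $\Coh(\cX_0)$ is generated by sheaves on these divisors. Each divisor is open in the quotient of an affine space by $G$. Its category $\Coh$ is therefore split-generated by the line bundles given by characters of $G$, and these are $\Gm$-equivariant.
\end{proof}

\subsection{The mirror hypersurface}\label{sec:mirror}
A triangulation $T$ of $P$ is a \emph{star triangulation} if all its maximal simplices contain $v$. After translating $v$ to the origin, the cones over the link of $v$ form a stacky fan in $\ZZ^n$. Let $\cY_T$ be its $n$-dimensional toric orbifold, with toric boundary $\partial\cY_T$. Regular star triangulations exist (pull $v$ first). We fix one and call it $T_v$.

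\begin{thm}[Gammage-Shende {\cite{GS}}, with {\cite{Zho}}]\label{gs}
There is a Laurent polynomial with Newton polytope $P-v$, and a natural Liouville structure on its general fiber $H_P$, such that $\Coh(\partial\cY_{T_v})\cong\Fuk(H_P)$.
\end{thm}

Here $\Fuk$ denotes perfect modules over the wrapped Fukaya category, graded as in \cite{GS}. Throughout the paper $H_P$ means this Liouville manifold.

\begin{prop}\label{star}
For any star triangulation $T$ we have $\MFgr(\cX_T,W)\cong\Coh(\partial\cY_T)$.
\end{prop}

\begin{proof}
We have $U_T=U'\times\mathbb A^1$, where the second factor has coordinate $z_v$ and $\cY_T=[U'/G]$. Moreover $W=z_vs$, where $s=\prod_{a\neq v}z_a$ cuts out $\partial\cY_T$. Now apply the theorem of Isik, Shipman and Hirano (\cite{Isi,Shi}, \cite[Proposition 4.8]{Hir}). For an invariant regular section $s$ of a $G$-equivariant vector bundle on a smooth quasi-projective variety, it identifies $\Coh([s^{-1}(0)/G])$ with the $G\times\Gm$-equivariant matrix factorizations of the induced function on the dual bundle.
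\end{proof}

\subsection{Triangulations}\label{sec:triang}
A subdivision of a polytope $F$ is \emph{regular} if its maximal cells are the domains of linearity of a convex piecewise linear function. A \emph{circuit} is a minimal affinely dependent set $C$. The signs in its affine relation split it as $C_+\sqcup C_-$. It has two triangulations, $K_\pm=\{\sigma\subset C:C_\pm\not\subset\sigma\}$. A \emph{flip} replaces a triangulation $T_+$ by a triangulation $T_-$, where
\begin{equation}\label{flip}
T_\pm=R\cup(K_\pm*L),\qquad R\cap(K_\pm*L)=(K_+\cap K_-)*L
\end{equation}
for a circuit $C$ and complexes $R$ and $L$. We use the following standard facts from \cite[Chapter 7]{GKZ} and \cite{DRS}.
\begin{itemize}
\item Every regular subdivision is refined by a regular triangulation with the same vertices.
\item Any two regular lattice triangulations of $F$ are joined by flips. If $\dim F\leq 2$, any two lattice triangulations are.
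\item An ordering of the vertices of $F$ defines a regular triangulation $\mathrm{pull}(F)$. It is the union of the cones $a*\mathrm{pull}(F')$, where $a$ is the first vertex and $F'$ runs over the facets not containing $a$. Its restriction to a face $E$ is $\mathrm{pull}(E)$.
\end{itemize}

Following Jaume-Rote \cite{JR}, a triangulation is \emph{recursively regular} if it is regular, or if it refines a nontrivial regular subdivision and is recursively regular on each maximal cell.

For a finite set $B\subset\ZZ^n$, let $\Lambda_B=\{\ell\in\RR^B:\sum_a\ell_ab_a=0\}$ be its space of affine relations. Let $w_a\in\Lambda_B^*$ be the functional $\ell\mapsto\ell_a$. As in \cite{SVdB}, we call $B$ \emph{quasi-symmetric} if the $w_a$ lying on any given line through the origin sum to zero. Circuits are quasi-symmetric. So are Lawrence configurations, for which the $w_a$ come in opposite pairs. A triangulation of $B$ means a triangulation of $\conv(B)$ with vertices in $B$.

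A \emph{convex decomposition} of a compact polyhedron is a finite set of lattice polytopes, called cells, such that their relative interiors partition the polyhedron and the boundary of each cell is a union of cells. Lattice subdivisions are examples, but we do not require the cells to meet face to face. A triangulation \emph{refines} the decomposition if each cell is a union of simplices.

\begin{defi}\label{def:tame}
The \emph{tame} triangulations form the smallest class of lattice triangulations of lattice polytopes with the following properties.
\begin{enumerate}
\item[(T1)] Regular triangulations are tame.
\item[(T2)] Triangulations of quasi-symmetric configurations are tame.
\item[(T3)] A flip of a tame triangulation is tame.
\item[(T4)] Suppose $T$ and $T'$ refine the same convex decomposition of a polytope, and both are tame on every cell. If $T$ is tame, then so is $T'$.
\end{enumerate}
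\end{defi}

\section{Quasi-Symmetric Case}

In this section we fix a quasi-symmetric set $B\subset A$ and put $F=\conv(B)$. We use the windows of \v Spenko-Van den Bergh \cite{SVdB} and Halpern-Leistner-Sam \cite{HLS}. For GIT quotients, Proposition \ref{window} is due to \cite{HLS}, and our generation argument is adapted from these two papers. We check that no stability condition is needed.

Let $V=\Lambda_B^*$, and let $q:\ZZ^B\to V$ send the basis vector $e_a$ to $w_a$. Its image is a lattice. For each line spanned by some nonzero $w_a$, choose one of its two half-lines, and let $y_j$ be the sum of the $w_a$ on it. The $w_a$ on the opposite half-line sum to $-y_j$. The zonotope
$$\Omega=\sum_j[-\tfrac12,\tfrac12]\,y_j$$
is the unit ball of a norm $\|\cdot\|$ on $V$. For $\ell\in\Lambda_B$ we have
\begin{equation}\label{support}
\max_\Omega\ell=\frac12\sum_j|\langle\ell,y_j\rangle|=\frac14\sum_a|\ell_a|.
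\end{equation}

Choose $\delta\in V$ such that $\|q(c)-\delta\|\neq1$ for all $c\in\ZZ^B$. Let $\mathcal W\subset\QCoh([\mathbb A^B/\Gm^B])$ be generated under shifts and colimits by the line bundles $\mathcal O(c)$ with $\|q(c)-\delta\|<1$. The category $\QCoh(\cS_F)$ is generated by characters of $\mathbb T$, and these pull back to line bundles with $q(c)=0$. So $\mathcal W$ is a $\QCoh(\cS_F)$-submodule.

\begin{prop}\label{window}
For every triangulation $T$ of $B$, the restriction $\mathcal W\to D(T)$ is an equivalence.
\end{prop}

\begin{proof}
The line bundles are compact on both sides. So it suffices to show that restriction is fully faithful on the generators of $\mathcal W$, and that their images generate.

\emph{Full faithfulness.} Let $c$ be the difference of the weights of two generators, so that $\|q(c)\|<2$. Put $B_-=\{a:c_a<0\}$. On $[\mathbb A^B/\Gm^B]$, the cohomology of $\mathcal O(c)$ is $\CC z^c$ if $B_-=\emptyset$, and zero otherwise.

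Cover $\fX_T$ by the charts of the maximal simplices. On the chart of a simplex $\sigma$, the cohomology of $\mathcal O(c)$ is $\CC z^c$ if $\sigma\cap B_-=\emptyset$, and zero otherwise. Let $T^-$ be the subcomplex of $T$ induced on $B_-$. The \v Cech complex is then the relative cochain complex of a full simplex modulo the nerve of the cover of $T^-$ by the simplices $\sigma\cap B_-$. If $B_-=\emptyset$, its cohomology is $\CC z^c$, as required. Otherwise
$$H^i(\fX_T,\mathcal O(c))=\widetilde H^{i-1}(T^-),$$
and we show that $T^-$ is contractible.

Suppose $0\neq\ell\in\Lambda_B$ satisfies $\ell_a\leq0$ on $B_-$ and $\ell_a\geq0$ elsewhere. Since $\sum_a\ell_a=0$,
$$\langle\ell,q(c)\rangle=\sum_a\ell_ac_a\geq\sum_{a\in B_-}|\ell_a|=\frac12\sum_a|\ell_a|.$$
By \eqref{support} this contradicts $\|q(c)\|<2$. So no such $\ell$ exists. By Gordan's theorem there is an affine function $h$ which is negative on $B_-$ and positive on $B\setminus B_-$. The nonempty convex set $F\cap\{h<0\}$ deformation retracts onto $T^-$, by shrinking the barycentric coordinates of the positive vertices to zero. Hence $T^-$ is contractible.

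\emph{Generation.} The line bundles $\mathcal O(c)$, $c\in\ZZ^B$, generate $D(T)$. Put $x=q(c)-\delta$ and $\rho=\|x\|$. Write $x=\sum_jt_jy_j$ with $|t_j|\leq\rho/2$, in such a way that the number $p$ of indices with $|t_j|=\rho/2$ is minimal. The possible values of $\rho$ form a closed discrete set. We show by induction on $(\rho,p)$, ordered lexicographically, that $\mathcal O(c)$ lies in the image of $\mathcal W$. This is clear if $\rho<1$.

Let $\rho>1$, and choose $0\neq\ell\in\Lambda_B$ whose maximum on $\rho\Omega$ is attained at $x$. Put $J=\{j:\langle\ell,y_j\rangle\neq0\}$. After changing the signs of some $y_j$, we may assume $\langle\ell,y_j\rangle>0$ for $j\in J$. Then $t_j=\rho/2$ for $j\in J$.

The sets $I_+=\{a:\ell_a>0\}$ and $I_-=\{a:\ell_a<0\}$ are disjoint, and their convex hulls meet. So one of them is not a simplex of $T$, and the Koszul complex of the corresponding coordinates is exact on $\fX_T$. Write $e_S=\sum_{a\in S}e_a$. If $I_+\notin T$, this complex expresses $\mathcal O(c)$ in terms of the $\mathcal O(c-e_S)$ with $\emptyset\neq S\subset I_+$. If $I_-\notin T$, it expresses $\mathcal O(c)$ in terms of the $\mathcal O(c+e_S)$ with $\emptyset\neq S\subset I_-$. In both cases $x$ is replaced by points
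$$x-\sum_{j\in J}s_jy_j,\qquad 0\leq s_j\leq1,\quad\text{not all }s_j=0.$$
Since $\rho>1$, we have $|\rho/2-s_j|<\rho/2$ whenever $s_j>0$. So each of these points has smaller $(\rho,p)$.
\end{proof}

\begin{cor}\label{qs}
For any two triangulations $T,T'$ of $B$ there is an $\cS_F$-linear equivalence $D(T)\cong D(T')$ which commutes with the restrictions to $D(T\cap T')$.
\end{cor}

\begin{proof}
Identify both categories with $\mathcal W$.
\end{proof}

\section{General Case}

\subsection{Restriction and gluing of equivalences}

Let $K,K'$ be lattice triangulations of the same compact polyhedron in $P$. By (S1), an $\cS$-linear equivalence $D(K)\to D(K')$ restricts to an autoequivalence of $\QCoh$ of the open point, which must be a shift. We call the equivalence \emph{normalized} if this shift is zero. Let $\Iso(K,K')$ be the set of isomorphism classes of normalized $\cS$-linear equivalences.

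A \emph{region} is a subset $Z$ which is a union of simplices both in $K$ and in $K'$. We say that $\Phi\in\Iso(K,K')$ \emph{preserves} $Z$ if it maps the kernel of $D(K)\to D(K|Z)$ onto the kernel of $D(K')\to D(K'|Z)$. It then induces an element $\Phi|_Z\in\Iso(K|Z,K'|Z)$, compatibly with composition. In this case a smaller region is preserved by $\Phi$ if and only if it is preserved by $\Phi|_Z$.

If $\Phi$ preserves $Z_1$ and $Z_2$, then it preserves $Z_1\cup Z_2$ and $Z_1\cap Z_2$. Indeed, the kernel for the union is the intersection of the two kernels, and the kernel for the intersection is generated by the two kernels.

\begin{lemma}\label{scalars}
Up to homotopy, the $\cS$-linear automorphisms of an equivalence $D(K)\to D(K')$ are the nonzero scalars.
\end{lemma}

\begin{proof}
It suffices to treat the identity of $D(K)$. Under \eqref{bfn} it corresponds to $\Delta_*\mathcal O$ on $\fX_K\times_\cS\fX_K$. The diagonal $\Delta$ is affine, so this object lies in the heart of the standard $t$-structure. Let $j$ be the inclusion of the open point of $\fX_K\times_\cS\fX_K$ lying over the open point of $\cS$. Its preimage under $\Delta$ is dense in the smooth stack $\fX_K$, so $\Delta_*\mathcal O\to j_*j^*\Delta_*\mathcal O$ is injective. Hence $H^0\mathrm{End}(\Delta_*\mathcal O)$ injects into $\mathrm{End}(j^*\Delta_*\mathcal O)=\CC$.
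\end{proof}

\begin{lemma}\label{glue}
Let $\mathcal Z$ be a family of regions which covers the polyhedron and is closed under intersections. Suppose given $\Phi_Z\in\Iso(K|Z,K'|Z)$ for $Z\in\mathcal Z$, such that $\Phi_Z$ preserves $Z'$ and $\Phi_Z|_{Z'}=\Phi_{Z'}$ whenever $Z'\subset Z$ are in $\mathcal Z$. Then there is a unique $\Phi\in\Iso(K,K')$ which preserves each $Z\in\mathcal Z$ and restricts to $\Phi_Z$.
\end{lemma}

\begin{proof}
First let $\mathcal Z=\{Z_1,Z_2,Z_{12}\}$ with $Z_{12}=Z_1\cap Z_2$. By Zariski descent,
$$D(K)=D(K|Z_1)\times_{D(K|Z_{12})}D(K|Z_2),$$
and similarly for $K'$. All the restriction functors are localizations. So an equivalence preserving $Z_1$ and $Z_2$ is the same as a pair of equivalences over $Z_1$ and $Z_2$, both preserving $Z_{12}$, together with an isomorphism between their restrictions to $Z_{12}$. Such an isomorphism exists by hypothesis. By Lemma \ref{scalars}, two choices differ by a scalar, which extends to an automorphism over $Z_1$. This proves existence and uniqueness.

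In general we use induction on $|\mathcal Z|$. Take a maximal member $Z_1$, and let $Z_2$ be the union of the other members. Then $Z_1\cap Z_2$ is the union of the members strictly contained in $Z_1$. By induction we can glue uniquely over $Z_2$. The result agrees with $\Phi_{Z_1}$ over $Z_1\cap Z_2$, by uniqueness for that region. The first case now applies.
\end{proof}

We need one more operation. Let $\Phi\in\Iso(K,K')$, and let $L$ be a complex with no vertex in common with $K$ or $K'$. By (S2) and \eqref{bfn}, $D(K*L)=D(K)\otimes D(L)$. The equivalence $\Phi\otimes\id$ is $\cS\times\cS$-linear, so it is $\cS$-linear through $\mu$. We denote it by
$$\Phi*\id_L:D(K*L)\to D(K'*L).$$
It is normalized, and $\id*\id_L=\id$. If $\Phi$ preserves $Z$ and $L_0\subset L$ is a subcomplex, then
\begin{equation}\label{join}
\Phi*\id_L\ \text{ restricts on }(K|Z)*L_0\text{ to }\ \Phi|_Z*\id_{L_0}.
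\end{equation}
This holds because the restriction functor is the tensor product of the two restriction functors.

\subsection{Standard triangulations}
Let $F\subset P$ be a lattice polytope. If $K,K'$ both triangulate $F$, or both triangulate $\partial F$, let $\Iso^\circ(K,K')\subset\Iso(K,K')$ consist of the elements preserving every proper face of $F$.

\begin{defi}
A lattice triangulation $T$ of $F$ is \emph{standard} if $\Iso^\circ(T,T_0)\neq\emptyset$ for some regular lattice triangulation $T_0$ of $F$.
\end{defi}

The next lemma is Kawamata's equivalence \cite{Kaw05}, in the form we need.

\begin{lemma}\label{flips}
If two lattice triangulations $T_\pm$ of $F$ differ by a flip, then $\Iso^\circ(T_+,T_-)\neq\emptyset$. Consequently $\Iso^\circ(T,T')\neq\emptyset$ for any two standard triangulations $T,T'$ of $F$.
\end{lemma}

\begin{proof}
We use the notation of \eqref{flip}. Corollary \ref{qs}, applied to the circuit $C$, gives $\Phi\in\Iso(K_+,K_-)$ restricting to the identity on $K_+\cap K_-$. By \eqref{join} and Lemma \ref{glue}, $\Phi*\id_L$ glues with the identity of $D(R)$. The result preserves each simplex of $R$, and each polytope $\conv(C\cup\tau)$ with $\tau\in L$.

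Every face $E$ of $F$ is a union of such regions. Indeed, a simplex of $T_+|E$ which is not in $R$ contains $C_-$, and this forces $C\subset E$. This proves the first claim. The second follows because regular triangulations are joined by flips.
\end{proof}

\subsection{Extension from the boundary}

\begin{lemma}\label{oneface}
Let $T$ be a standard triangulation of $F$, let $E$ be a face of $F$, and let $\gamma\in\Iso^\circ(T|E,T|E)$. Then there is $\tilde\gamma\in\Iso^\circ(T,T)$ such that
\begin{enumerate}
\item $\tilde\gamma|_E=\gamma$;
\item $\tilde\gamma|_{E'}=\id$ for every face $E'$ of $F$ with $\gamma|_{E\cap E'}=\id$.
\end{enumerate}
\end{lemma}

\begin{proof}
Conjugation by an element of $\Iso^\circ(T,T')$ commutes with restriction to faces. So the statement for $T$ is equivalent to the statement for $T'$. By Lemma \ref{flips} we may therefore take $T=\mathrm{pull}(F)$, for an ordering in which the vertices of $E$ come last.

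Call a subcomplex of $T$ a \emph{piece} if it has the form $(T|Q)*\tau$, where $Q$ is a face of $E$ and $\tau$ is a simplex with no vertex in $E$. Both $Q$ and $\tau$ may be empty. The pieces cover $T$. To see this, follow the recursion defining $\mathrm{pull}(F)$: until it reaches a face of $E$, each cone point lies outside $E$. The pieces are closed under intersections, since
$$\big((T|Q)*\tau\big)\cap\big((T|Q')*\tau'\big)=\big(T|(Q\cap Q')\big)*(\tau\cap\tau').$$

On the piece $(T|Q)*\tau$ take the autoequivalence $\gamma|_Q*\id_\tau$. These are compatible by \eqref{join}. By Lemma \ref{glue} they glue to an element $\tilde\gamma\in\Iso(T,T)$ preserving all pieces. The piece with $Q=E$ and $\tau=\emptyset$ gives (1).

A face $E'$ of $F$ meets the piece $(T|Q)*\tau$ in the piece $(T|(Q\cap E'))*(\tau\cap E')$. So $E'$ is a union of pieces with $Q\subset E\cap E'$, and $\tilde\gamma$ preserves it. If $\gamma|_{E\cap E'}=\id$, then $\tilde\gamma$ is the identity on each of these pieces. The uniqueness in Lemma \ref{glue} gives (2).
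\end{proof}

\begin{prop}\label{extend}
If $T,T'$ are standard triangulations of $F$, then the restriction map
$$\Iso^\circ(T,T')\longrightarrow\Iso^\circ(T|\partial F,T'|\partial F)$$
is surjective.
\end{prop}

\begin{proof}
The source is nonempty by Lemma \ref{flips}. Composing with one of its elements reduces us to the case $T=T'$, where the map is a group homomorphism.

Let $E_1,\dots,E_s$ be the facets of $F$, and let $\beta$ be in the target. Suppose $\beta|_{E_i}=\id$ for all $i<j$. Apply Lemma \ref{oneface} to $\gamma=\beta|_{E_j}$. For $i<j$ we have $\gamma|_{E_i\cap E_j}=\id$, and hence $\tilde\gamma|_{E_i}=\id$. So $(\tilde\gamma|_{\partial F})^{-1}\beta$ is the identity on $E_i$ for all $i\leq j$.

After $s$ such steps, we have multiplied $\beta$ by an element of the image so that it is the identity on every facet. By Lemma \ref{glue} the product is the identity.
\end{proof}

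\begin{thm}\label{locality}
Let $K,K'$ be lattice triangulations of a compact polyhedron in $P$. Suppose both refine a convex decomposition and are standard on each of its cells. Then there is an element of $\Iso(K,K')$ which preserves every cell.
\end{thm}

\begin{proof}
List the cells as $F_1,F_2,\dots$ in order of nondecreasing dimension, and put $Z_j=F_1\cup\dots\cup F_j$. By induction on dimension, each cell is the union of the relative interiors of the cells it contains. It follows that $F_j\cap Z_{j-1}=\partial F_j$. Moreover each proper face $E$ of $F_j$ is a union of earlier cells, because a convex subset of $F_j$ whose relative interior meets $E$ lies in $E$.

Suppose we have an equivalence $\Phi_{j-1}$ over $Z_{j-1}$ preserving $F_1,\dots,F_{j-1}$; for $j=1$ take the identity over the open point. It restricts to an element of $\Iso^\circ(K|\partial F_j,K'|\partial F_j)$. By Proposition \ref{extend} this element extends over $F_j$. By Lemma \ref{glue} the extension glues with $\Phi_{j-1}$ to an equivalence $\Phi_j$ over $Z_j$ preserving $F_1,\dots,F_j$.
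\end{proof}

\subsection{Proof of the main theorem}

\begin{prop}\label{tamestandard}
Every tame triangulation of a lattice polytope $F\subset P$ is standard.
\end{prop}

\begin{proof}
The rules of Definition \ref{def:tame} for $F$ involve only polytopes contained in $F$. So it suffices to check that standard triangulations obey them. Rule (T1) is clear. For (T2), apply Corollary \ref{qs} with $T'$ regular; the equivalence is $\cS_F$-linear, so it preserves faces by (S1). Rule (T3) is Lemma \ref{flips}. Rule (T4) follows from Theorem \ref{locality}, since every face of $F$ is a union of cells.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
By Proposition \ref{tamestandard} and Lemma \ref{flips}, there is an $\cS$-linear equivalence $D(T)\cong D(T_v)$. Lemma \ref{transfer}(1), Proposition \ref{star} and Theorem \ref{gs} give
$$\MFgr(\cX_T,W)\cong\MFgr(\cX_{T_v},W)\cong\Coh(\partial\cY_{T_v})\cong\Fuk(H_P).$$
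The $\ZZ/2$-graded statement follows by Lemma \ref{transfer}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
(a) By (T3) we may assume that $T$ is recursively regular. Regular subdivisions restrict to regular subdivisions of faces. By induction along the definition, the same is true of recursively regular triangulations.

We now use induction on the number of simplices of $T$, allowing polytopes of any dimension. If $T$ is regular it is tame. Otherwise it refines a nontrivial regular subdivision $\mathcal D$, and is recursively regular on every cell of $\mathcal D$, of any dimension. By induction $T$ is tame on every cell. Choose a regular lattice triangulation $T'$ refining $\mathcal D$. It is regular on every cell. So $T$ is tame by (T4).

(b) This is (T2).

(c) There are finitely many lattice triangulations of $P$, so we may fix $T$. We begin as in the toric Chow lemma. Let $h_1,\dots,h_r$ be affine equations of the hyperplanes spanned by the $(n-1)$-simplices of $T$. The convex function $\sum_i|h_i|$ defines a regular subdivision of $P$ refining $T$. Refine it to a regular triangulation $\widehat T$, whose vertices need not be lattice points. Choose heights $\omega$ on these vertices which induce $\widehat T$. Thus, for each $n$-simplex $\sigma$ of $\widehat T$, the affine function agreeing with $\omega$ on $\sigma$ is strictly smaller than $\omega$ at all other vertices.

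For a vertex $x$ of $\widehat T$, let $\tau(x)$ be the smallest simplex of $T$ containing it. Rounding barycentric coordinates gives points $x_k\in\tau(x)\cap\frac1k\ZZ^n$ with $x_k\to x$ as $k\to\infty$. Move each $x$ to $x_k$ and keep its height. The vertices of $P$ do not move, so the moved points define a regular subdivision $\widehat T_k$ of $P$.

For all large $k$, the moved $n$-simplices are nondegenerate and the strict inequalities persist. So they are maximal cells of $\widehat T_k$. Each facet of a moved simplex is either shared with another moved simplex or lies in $\partial P$, because a vertex on a face of $P$ stays on that face. The dual graph of $\widehat T_k$ is connected, so there are no other maximal cells. Finally, a simplex of $\widehat T$ contained in a simplex of $T$ stays inside it. Hence $\widehat T_k$ is a regular triangulation refining $T$, with vertices in $\frac1k\ZZ^n$.

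Now regard $kT$ as a convex decomposition of $kP$. The lattice triangulations $kT$ and $k\widehat T_k$ both refine it, and both are regular on every cell. Since $k\widehat T_k$ is regular, $kT$ is tame by (T4).
\end{proof}

\begin{proof}[Proof of Corollary \ref{crepant}]
Combine Proposition \ref{tamestandard}, Lemma \ref{flips} and Lemma \ref{transfer}(1). For the second claim, apply the first to $kT$ and $kT'$.
\end{proof}

We can also weaken the quasi-projectivity hypothesis in the theorem of Gammage-Shende itself.

\begin{cor}
Let $T$ be a star triangulation of $P$ which is tame on every face not containing $v$. This holds, for example, if $T$ is regular on each facet, or if $n\leq3$. Then $\Coh(\partial\cY_T)\cong\Fuk(H_P)$.
\end{cor}

\begin{proof}
The rules (T1)--(T4) are stable under taking cones, so the cone over a tame triangulation is tame. Both $T$ and $T_v$ refine the subdivision of $P$ whose cells are $v$, the faces $E$ not containing $v$, and the pyramids $v*E$. By (T4), $T$ is tame. Now use Proposition \ref{star} and Theorem \ref{main}.
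\end{proof}

\begin{rem}
For $n=2$ every lattice triangulation is tame. The $\ZZ/2$-graded wrapped Fukaya category of a punctured surface agrees with its topological Fukaya category (see \cite{HKK,GPS}). So Theorem \ref{main}, after Ind-completion, recovers \cite[Theorem 1.1]{BF}.
\end{rem}

\begin{example}\label{ex:santos}
Let $Q$ be the $24$-cell, in the lattice generated by its vertices, and let $P=Q\times[0,1]$. This $5$-dimensional polytope has $50$ lattice points. Santos \cite[Section 2]{San} constructs a unimodular triangulation $T$ of $P$ which is not joined by flips on these points to any regular triangulation. He splits each octahedral facet of $Q$ into four tetrahedra around an axis, takes the cone to the center, and triangulates each prism $\sigma\times[0,1]$ by a staircase triangulation.

The subdivision of $P$ into the $24$ prisms over the cones on the octahedra is regular. So is the subdivision of each of these into four prisms $\sigma\times[0,1]$, and so are staircase triangulations. Hence $T$ is recursively regular (compare \cite{JR}). Theorem \ref{main} and Corollary \ref{crepant} therefore apply to the smooth $6$-fold $\cX_T$.
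\end{example}

\begin{example}\label{ex:liu}
Liu \cite{Liu} constructs a zonotope whose tight tilings are not connected by flips. By the Cayley trick \cite{DRS}, the corresponding Lawrence configuration has triangulations which are not joined by flips to a regular one. All of them satisfy HMS, by Theorem \ref{main}(2b).
\end{example}

\begin{rem}\label{rem:open}
We do not know whether the equivalences of Theorem \ref{main}(1) hold for every lattice triangulation when $n\geq3$. Theorem \ref{locality} gives nothing for a triangulation which has no proper lattice refinement and refines no convex decomposition besides itself and the face decomposition of $P$. To descend from large $k$ to $k=1$, one would want the equivalence between $[\cX_T/\mu_k^n]$ and $[\cX_{T_v}/\mu_k^n]$ to commute with twisting by characters of $\mu_k^n$. Our construction does not provide this.
\end{rem}

\begin{thebibliography}{Kaw16}

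\bibitem[AAK]{AAK} M. Abouzaid, D. Auroux and L. Katzarkov, \emph{Lagrangian fibrations on blowups of toric varieties and mirror symmetry for hypersurfaces}, Publ. Math. IH\'ES 123 (2016).

\bibitem[BF]{BF} Q. Bai and B. Fang, \emph{Topological Fukaya category and mirror symmetry for toric Calabi-Yau 3-orbifolds}, arXiv:2204.12483.

\bibitem[BFN]{BFN} D. Ben-Zvi, J. Francis and D. Nadler, \emph{Integral transforms and Drinfeld centers in derived algebraic geometry}, J. Amer. Math. Soc. 23 (2010).

\bibitem[BCS]{BCS} L. Borisov, L. Chen and G. Smith, \emph{The orbifold Chow ring of toric Deligne-Mumford stacks}, J. Amer. Math. Soc. 18 (2005).

\bibitem[DRS]{DRS} J. De Loera, J. Rambau and F. Santos, \emph{Triangulations: Structures for Algorithms and Applications}, Springer, 2010.

\bibitem[GS]{GS} B. Gammage and V. Shende, \emph{Mirror symmetry for very affine hypersurfaces}, Acta Math. 229 (2022).

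\bibitem[GPS]{GPS} S. Ganatra, J. Pardon and V. Shende, \emph{Microlocal Morse theory of wrapped Fukaya categories}, Ann. of Math. 199 (2024).

\bibitem[GKZ]{GKZ} I. Gelfand, M. Kapranov and A. Zelevinsky, \emph{Discriminants, Resultants, and Multidimensional Determinants}, Birkh\"auser, 1994.

\bibitem[HKK]{HKK} F. Haiden, L. Katzarkov and M. Kontsevich, \emph{Flat surfaces and stability structures}, Publ. Math. IH\'ES 126 (2017).

\bibitem[HLS]{HLS} D. Halpern-Leistner and S. Sam, \emph{Combinatorial constructions of derived equivalences}, J. Amer. Math. Soc. 33 (2020).

\bibitem[Hir]{Hir} Y. Hirano, \emph{Derived Kn\"orrer periodicity and Orlov's theorem for gauged Landau-Ginzburg models}, Compos. Math. 153 (2017).

\bibitem[Isi]{Isi} M. U. Isik, \emph{Equivalence of the derived category of a variety with a singularity category}, Int. Math. Res. Not. (2013).

\bibitem[JR]{JR} R. Jaume and G. Rote, \emph{Recursively-regular subdivisions and applications}, arXiv:1310.4372.

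\bibitem[Kaw05]{Kaw05} Y. Kawamata, \emph{Log crepant birational maps and derived categories}, J. Math. Sci. Univ. Tokyo 12 (2005).

\bibitem[Kaw16]{Kaw16} Y. Kawamata, \emph{Derived categories of toric varieties III}, Eur. J. Math. 2 (2016).

\bibitem[Lee]{Lee} H. Lee, \emph{Homological mirror symmetry for open Riemann surfaces from pair-of-pants decompositions}, arXiv:1608.04473.

\bibitem[Liu]{Liu} G. Liu, \emph{A zonotope and a product of two simplices with disconnected flip graphs}, arXiv:1605.02366.

\bibitem[May]{May} J. P. May, \emph{Simplicial Objects in Algebraic Topology}, Van Nostrand, 1967.

\bibitem[MSZ]{MSZ} H. Morimura, N. Sibilla and P. Zhou, \emph{Homological mirror symmetry for complete intersections in algebraic tori}, arXiv:2303.06955.

\bibitem[Orl]{Orl} D. Orlov, \emph{Matrix factorizations for nonaffine LG-models}, Math. Ann. 353 (2012).

\bibitem[PS]{PS} J. Pascaleff and N. Sibilla, \emph{Topological Fukaya category and mirror symmetry for punctured surfaces}, Compos. Math. 155 (2019).

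\bibitem[San]{San} F. Santos, \emph{Non-connected toric Hilbert schemes}, Math. Ann. 332 (2005), arXiv:math/0204044.

\bibitem[Shi]{Shi} I. Shipman, \emph{A geometric approach to Orlov's theorem}, Compos. Math. 148 (2012).

\bibitem[\v SVdB]{SVdB} \v S. \v Spenko and M. Van den Bergh, \emph{Non-commutative resolutions of quotient singularities for reductive groups}, Invent. Math. 210 (2017).

\bibitem[VdB]{VdB} M. Van den Bergh, \emph{Non-commutative crepant resolutions, an overview}, arXiv:2207.09703.

\bibitem[Zho]{Zho} P. Zhou, \emph{Lagrangian skeleta of hypersurfaces in $(\CC^*)^n$}, Selecta Math. 26 (2020).

\end{thebibliography}

\end{document}
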